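# Eigenvector Non-Orthogonality and the Saturation of Spread Complexity in Non-Hermitian Many-Body Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical work on disordered non-Hermitian chains suggests that the spread complexity of the thermofield double (TFD) state saturates at half the Hilbert space dimension $d$ when the spectrum is real, and lower when it is complex. We show that for a real spectrum the plateau is controlled by the Gram matrix of the right eigenvectors. We prove a comparison inequality for every Hamiltonian with distinct eigenvalues, and find the whole complexity curve for a pseudo-Hermitian random matrix ensemble. Under a pair-correlation bound on the levels, we give a necessary and sufficient condition for the plateau to be $o(d)$. The interacting chain with asymmetric hopping and open boundaries meets this condition at every disorder strength. Given the pair-correlation bound, its plateau divided by $d$ therefore tends to zero in the thermodynamic limit, although its spectrum is real. We also bound the plateau for complex spectra, and locate the charge density wave plateau of the gain-loss chain at strong disorder.

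## I. Introduction

Spread complexity is the mean position of an evolving state in its Krylov basis [1]. For a Hermitian Hamiltonian with $d$ distinct levels, the infinite temperature TFD state saturates at $(d-1)/2$, whatever the level statistics [2]. Uneven spectral weights can lower this plateau [3], and orthogonal polynomial methods bound it for low-energy states [4].

Ganguli [5] studied spread complexity across the non-Hermitian many-body localization (MBL) transition of Ref. [6] and made three numerical observations. First, a peak in a complexity built from singular values distinguishes the ergodic phase (see also [7,8]). Second, the TFD plateau divided by $d$ lies below $1/2$ and approaches $1/2$ as the spectrum becomes real, so it was proposed as a probe of the real-complex transition. Third, in a gain-loss chain the plateau of a charge density wave (CDW) is higher in the MBL phase, which was left unexplained. We address the second and third observations.

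A lower plateau in a PT-broken phase was also found for a single particle [9]. Later work includes bi-Lanczos numerics [10,11], Arnoldi numerics for constrained models [12], a solvable Ising chain [13], and an exact Toda structure for the Arnoldi coefficients [14]. Separately, the skin effect is known to make eigenvectors ill-conditioned [15,16]. To our knowledge, no earlier result relates the TFD plateau to eigenvector overlaps or determines its thermodynamic limit in an interacting non-Hermitian chain.

In this work we establish such a relation. Let $G$ be the Gram matrix of the unit right eigenvectors. For a real spectrum we prove the following.

- The plateau is bounded by an explicit function of $G$ and the levels. This bound reaches $(d-1)/2$ only for Hermitian Hamiltonians (Theorem 1).
- In a pseudo-Hermitian ensemble, the limiting plateau is a closed double integral over the spectrum of $G$ (Theorem 2).
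- If the levels do not bunch, the plateau is $o(d)$ if and only if $\operatorname{tr}[G(1+G)^{-1}]=o(d)$ (Theorem 3).
- This trace is $o(d)$ for the asymmetric hopping chain at every fixed disorder strength (Theorem 4 and Corollary 5).

The no-bunching hypothesis is what Poisson or Wigner–Dyson statistics give. We do not prove it for the chain of Ref. [5], but we do prove it for another local interacting model. The statement about $G$ does not need it.

Section II defines the models and Sec. III sets up the formalism. Section IV contains the results and their proofs, and Sec. V discusses their scope.

## II. The Models

We use the two hard-core boson chains of Refs. [5,6], with sites $j=1,\dots,L$ and $L/2$ particles. The first has asymmetric hopping,

$$
H_1=\sum_j\Big[-J\big(e^{-g}b_{j+1}^\dagger b_j+e^{g}b_j^\dagger b_{j+1}\big)+Un_jn_{j+1}+h_jn_j\Big].\tag{1}
$$

The second has gain on odd sites and loss on even sites,

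$$
H_2=\sum_j\Big[-J\big(b_{j+1}^\dagger b_j+\text{h.c.}\big)+Un_jn_{j+1}+\big(h_j-i\gamma(-1)^j\big)n_j\Big].\tag{2}
$$

The fields $h_j$ are independent and uniform in $[-h,h]$. We take $J,g\ne0$ and $\gamma,h>0$.

Both spectra are almost surely simple, because the discriminant is a polynomial in the fields that is nonzero for large generic fields. With open boundary conditions (OBC), conjugation by $\exp(g\sum_j jn_j)$ removes $g$ from $H_1$. Its spectrum is then real at every disorder strength.

## III. Spread Complexity in Non-Hermitian Systems

### A. The complexity and its plateau

Let $H$ be a $d\times d$ matrix with distinct eigenvalues $E_a$ and unit right eigenvectors $r_a$. Put $R=(r_1,\dots,r_d)$ and $G=R^\dagger R$, and let $\lambda_1\ge\dots\ge\lambda_d>0$ be the eigenvalues of $G$. We write $\tau=d^{-1}\operatorname{tr}$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

Given $\psi_0$, let $P_n$ project orthogonally onto $\mathcal K_n=\operatorname{span}\{\psi_0,\dots,H^{n-1}\psi_0\}$, and set $\psi(t)=e^{-iHt}\psi_0$. The mean position in the orthonormal Arnoldi basis, as used in Ref. [5], is the sum of the tail probabilities:

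$$
C(t)=\sum_{n=1}^{d-1}\frac{\|(1-P_n)\psi(t)\|^2}{\|\psi(t)\|^2}.\tag{3}
$$

The TFD state of Ref. [5] is the sum of the right eigenvectors. Each of these is defined only up to a phase, and the phases matter when $G\ne1$. We therefore take

$$
\psi_0=\sum_a\xi_ar_a,
$$

with independent $\xi_a$ uniform on the unit circle. The plateau $C_\infty$ is the long-time average of $C(t)$, averaged over these phases. The symbol $\mathbb E$ averages over the phases, and over $H$ when $H$ is random.

For a real spectrum put $\zeta(t)=\|\psi(t)\|^2/d$. At each time it has mean $1$ and variance $\|G-1\|_2^2/d^2$ over the phases. Let $\bar C$ be the time and phase average of $\zeta(t)C(t)$. The time average of $\psi\psi^\dagger$ is $RR^\dagger$, and $C(t)\le d$. Hence, for fixed $H$,

$$
\bar C=\frac1d\sum_{n=1}^{d-1}\mathbb E\|(1-P_n)R\|_2^2,\qquad |C_\infty-\bar C|\le\|G-1\|_2 .\tag{4}
$$

### B. Separating eigenvalues from eigenvectors

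Let $\mathcal P_n\subset\mathbb C^d$ consist of the vectors $(p(E_a))_a$, where $p$ is a polynomial of degree less than $n$. With $\Xi=\operatorname{diag}(\xi_a)$ and $u_a(t)=e^{-iE_at}$,

$$
\mathcal K_n=R\,\Xi\,\mathcal P_n,\qquad \psi(t)=R\,\Xi\,u(t).\tag{5}
$$

Let $\Pi_n$ project orthogonally onto $\mathcal P_n$, and put $\pi_n(a)=(\Pi_n)_{aa}$. Then $\sum_a\pi_n(a)=n$, and the Christoffel variational principle gives

$$
\frac1{\pi_n(a)}=\min\Big\{\sum_b|p(E_b)|^2:\ \deg p<n,\ p(E_a)=1\Big\}.\tag{6}
$$

For $1\le n<d$ we have $0<\pi_n(a)<1$. So the matrix

$$
N_n=\operatorname{diag}\big(\pi_n(a)^{-1}-1\big)
$$

is positive definite. It depends only on the eigenvalues, while $G$ depends only on the eigenvectors.

By (4) and (5), the plateau is a sum of errors in a randomized low-rank approximation of $R$, in the sense of Ref. [17]. The test space $\Xi\mathcal P_n$ contains only $d$ random phases, so the usual Gaussian estimates do not apply directly.

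## IV. Results

### A. Comparison with the Hermitian plateau

**Theorem 1.** *For any $H$ with distinct eigenvalues, any $v\in\mathbb C^d$ and $1\le n<d$,*

$$
\mathbb E\|(1-P_n)Rv\|^2\le\min_y\big[(v-y)^\dagger G(v-y)+y^\dagger N_ny\big]=v^\dagger\big(G^{-1}+N_n^{-1}\big)^{-1}v .\tag{7}
$$

*If the spectrum is real, then*

$$
\frac1d\sum_j(j-1)\lambda_j\ \le\ \bar C\ \le\ \frac1d\sum_{n=1}^{d-1}\operatorname{tr}\big(G^{-1}+N_n^{-1}\big)^{-1}\ \le\ \frac{d-1}2 .\tag{8}
$$

*The last inequality is strict unless $H$ is Hermitian, in which case all three are equalities.*

*Proof.* Put $W=\Pi_n\operatorname{diag}(\pi_n(a)^{-1})$. Its columns lie in $\mathcal P_n$ and $W_{aa}=1$. Since $\Pi_n^2=\Pi_n$, we also have $\sum_{b\neq a}|W_{ba}|^2=(N_n)_{aa}$.

For any fixed $y$, the vector

$$
\phi=R\,\Xi W\Xi^\dagger y=Ry+\sum_{b\ne a}\xi_b\bar\xi_a\,W_{ba}\,y_a\,r_b
$$

belongs to $\mathcal K_n$. The random variables $\xi_b\bar\xi_a$ with $b\ne a$ are centered and orthonormal, and $\|r_b\|=1$. Therefore

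$$
\mathbb E\|Rv-\phi\|^2=(v-y)^\dagger G(v-y)+y^\dagger N_ny .
$$

The unique minimizer solves $(G+N_n)y=Gv$, which gives (7).

Summing (7) over $v=e_a$ and over $n$ gives the middle inequality of (8). For $v=e_a$, the trial vector $y=\pi_n(a)e_a$ gives the value $1-\pi_n(a)$. Summing these values gives the last inequality.

This trial vector is the minimizer only if $Ge_a=e_a$. Equality therefore forces $G=1$, which for a real spectrum means that $H$ is Hermitian.

Finally, the Eckart–Young theorem gives

$$
\|(1-P_n)R\|_2^2\ge\sum_{j>n}\lambda_j ,\tag{9}
$$

and summing over $n$ gives the first inequality. If $G=1$, the two ends of (8) agree. ∎

### B. An exactly solvable ensemble

Let $S$ be a positive definite $d\times d$ matrix with $\tau(S^2)=1$. Assume that $S$ and $S^{-1}$ are bounded uniformly in $d$, and that the eigenvalue distribution of $S^2$ converges to $\mu$. Let $O$ be a Haar unitary, and let $\Lambda$ be any real diagonal matrix with distinct entries. Consider

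$$
H=S\,O\Lambda O^\dagger S^{-1}.
$$

For $0<x<1$, define $\kappa(x)>0$ and $w(x)$ by

$$
\int\frac{s}{s+\kappa}\,d\mu(s)=x,\qquad w(x)=\frac{x\,\kappa(x)}{1-x}.
$$

Let $q_n(t)=\|(1-\Pi_n)u(t)\|^2/d$. The Hermitian TFD complexity of the levels $\Lambda$ is $\sum_nq_n(t)$.

**Theorem 2.** *As $d\to\infty$, uniformly in $t$,*

$$
\mathbb E\,C(t)=\sum_{n=1}^{d-1}w(n/d)\,q_n(t)+o(d).\tag{10}
$$

*For any choice of levels,*

$$
\frac{\mathbb E\,C_\infty}{d}\longrightarrow\frac12\iint ss'\,\frac{\log s-\log s'}{s-s'}\,d\mu(s)\,d\mu(s').\tag{11}
$$

*Proof.* We have $R=SOD$ with $D=\operatorname{diag}(\|SOe_a\|^{-1})$. Concentration on the sphere and a union bound give $\|D-1\|\to0$ in probability. In particular, the eigenvalue distribution of $G$ also tends to $\mu$.

Thus $R=XSO$ with $\|X-1\|\to0$. The factor $X$ multiplies all distances in (3) by $1+o(1)$, so we may drop it. We absorb $\Xi$ into $O$. Since $\|SOu(t)\|^2/d\to1$ in mean, uniformly in $t$, we may also replace the denominators in (3) by $d$.

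Now $P_n$ projects onto $SO\mathcal P_n$. Condition on the restriction of $O$ to $\mathcal P_n$. The vector $O(1-\Pi_n)u$ is then uniform on a sphere of squared radius $d\,q_n$ in $(O\mathcal P_n)^\perp$. The operator $(1-P_n)S$ vanishes on $O\mathcal P_n$. Hence

$$
\frac1d\,\mathbb E\|(1-P_n)SOu\|^2=q_n(t)\,\frac{\mathbb E\operatorname{tr}S^2(1-P_n)}{d-n}.\tag{12}
$$

The remaining trace is the residual of a Gaussian sketch. Its asymptotic form is known [18], and we recall the derivation.

Let $n/d\to x$. Take independent standard complex Gaussian vectors $\chi_1,\dots,\chi_{n+1}$ and put $\Theta_{kl}=\chi_k^\dagger S^2\chi_l/n$. Let $P^{(k)}$ project onto the span of the $S\chi_l$ with $l\ne k$. It has the same law as $P_n$.

The Schur complement formula and concentration of Gaussian quadratic forms give, simultaneously for all $k$ and with probability tending to one,

$$
\frac{n}{(\Theta^{-1})_{kk}}=\|(1-P^{(k)})S\chi_k\|^2=\operatorname{tr}S^2(1-P^{(k)})+o(d).
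$$

These traces are of order $d$, and they differ from each other by at most $\|S\|^2$. So all diagonal entries of $\Theta^{-1}$ agree up to $o(1)$.

Since $x<1$, the spectrum of $\Theta$ stays away from zero. The Marchenko–Pastur theorem [19] then gives $(n+1)^{-1}\operatorname{tr}\Theta^{-1}\to m$, where $m>0$ solves $\int sm/(1+sm)\,d\mu=x$. Thus $m=1/\kappa(x)$, and the last factor in (12) tends to $w(x)$. That factor is at most $\|S\|^2$, and $q_n\le1$, so dominated convergence proves (10).

The time average of $q_n$ is $1-n/d$. Therefore

$$
\frac{\mathbb E\,C_\infty}d\to\int_0^1x\,\kappa(x)\,dx=\frac12\int_0^\infty\Big(\int\frac{s\,d\mu(s)}{s+\kappa}\Big)^2d\kappa ,
$$

where we integrated by parts. Integrating over $\kappa$ gives (11). ∎

The integrand in (11) is at most $\sqrt{ss'}$, so the limit is below $1/2$ unless $\mu=\delta_1$. For example, $\mu=\frac12(\delta_{1-\alpha}+\delta_{1+\alpha})$ gives

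$$
\frac14+\frac{(1-\alpha^2)\operatorname{artanh}\alpha}{4\alpha}.
$$

This covers the whole interval $(1/4,1/2)$ without a single complex eigenvalue.

### C. When the plateau collapses

Let $H$ be fixed or random, with real simple spectrum. Let $\bar E$ and $\sigma^2$ be the mean and variance of its levels. We measure level bunching by a number $A\ge1$ such that

$$
\mathbb E\,\#\big\{(a,b):|E_a-E_b|\le s\sigma/d\big\}\le A\,s\,d\qquad\text{for all }s\ge1.\tag{13}
$$

A Gaussian density of states with a bounded pair correlation function gives $A=O(1)$. This includes Poisson and Wigner–Dyson pair correlations.

We measure the effective dimension spanned by the eigenvectors by

$$
F=\mathbb E\,\tau\big[G(1+G)^{-1}\big].
$$

It satisfies $1/(2d)\le F\le1/2$, and it equals $1/2$ for orthogonal eigenvectors.

**Theorem 3.** *There is an absolute constant $c$ such that, for $d\ge5$,*

$$
\frac18\Big(F-\frac1d\Big)_+^4\ \le\ \frac{\mathbb E\,C_\infty}d\ \le\ c\,(AF)^{1/7}.\tag{14}
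$$

*In particular, for bounded $A$ the plateau is $o(d)$ if and only if $F\to0$.*

*Proof.* Below, $c$ denotes absolute constants.

*Step 1: most $\pi_n(a)$ are not small.* Let $8\le n<d$, $\epsilon=n/d$ and $\ell=4\sigma/\sqrt\epsilon$. Call $a$ central if $|E_a-\bar E|\le\ell/2$. By Chebyshev's inequality, at most $n/4$ levels are not central. For central $a$, it follows that at most $n/4$ levels satisfy $|E_b-E_a|>\ell$.

Let $k$ be the largest odd integer not exceeding $n/2$, so that $k\ge n/4$. Let $f(y)=\pm T_k(y)/(ky)$, where $T_k$ is the Chebyshev polynomial and the sign makes $f(0)=1$. Putting $y=\sin\theta$ shows that $|f(y)|\le\min(1,1/(k|y|))$ on $[-1,1]$.

In (6) we use the trial polynomial

$$
p(E)=f\Big(\frac{E-E_a}\ell\Big)\prod_{b:\,|E_b-E_a|>\ell}\Big(1-\frac{(E-E_a)^2}{(E_b-E_a)^2}\Big).
$$

Its degree is less than $n$ and it vanishes at the distant levels. At the other levels, each factor of the product lies in $[0,1]$.

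Put $s_0=16\epsilon^{-3/2}$, so that $\ell/k\le s_0\sigma/d$. Then

$$
\frac1{\pi_n(a)}\le\sum_b\min\Big(1,\frac{(s_0\sigma/d)^2}{(E_a-E_b)^2}\Big)=\int_{s_0}^\infty\frac{2s_0^2}{s^3}\,\#\{b:|E_a-E_b|\le s\sigma/d\}\,ds .
$$

By (13), the expected sum of $1/\pi_n(a)$ over central $a$ is at most $32A\epsilon^{-3/2}d$.

*Step 2: the bound on $\bar C$.* For $\nu\ge1$, let $\Omega$ be the set of central $a$ with $1/\pi_n(a)\le\nu$. For $a\notin\Omega$ we use $\|(1-P_n)r_a\|^2\le1$. For $a\in\Omega$ we apply (7) with $v=e_a$ and $y$ supported in $\Omega$, where $N_n\le\nu$.

Let $G_\Omega$ be the principal submatrix of $G$ on $\Omega$. By Cauchy interlacing, the terms with $a\in\Omega$ sum to at most

$$
\nu\operatorname{tr}\frac{G_\Omega}{G_\Omega+\nu}\le\nu\operatorname{tr}\frac G{G+1}.
$$

Markov's inequality and Step 1 bound the size of the complement of $\Omega$. Altogether,

$$
Q_n:=\frac1d\,\mathbb E\|(1-P_n)R\|_2^2\le\frac\epsilon4+\frac{32A\epsilon^{-3/2}}\nu+\nu F .
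$$

The optimal $\nu$ exceeds $1$ and gives $Q_n\le\epsilon/4+12(AF)^{1/2}\epsilon^{-3/4}$.

The $Q_n$ are nonincreasing and at most $1$, so $\mathbb E\bar C/d\le\epsilon+Q_n$. Choose $n=\lceil8d(AF)^{2/7}\rceil$, which is at least $8$. This gives

$$
\mathbb E\bar C/d\le c\,(AF)^{2/7}.\tag{15}
$$

If this choice has $n\ge d$, then (15) holds trivially.

*Step 3: the norm is rarely small.* Fix $H$ and $t$, and let $\chi$ be a standard complex Gaussian vector. We use $e^{-\|v\|^2}=\mathbb E_\chi e^{2i\operatorname{Re}\chi^\dagger v}$, average over the phases, and apply Hölder's inequality. For $\beta>0$ this gives

$$
\mathbb E\,e^{-\zeta/\beta}=\mathbb E_\chi\prod_aJ_0\Big(\frac{2|\chi^\dagger r_a|}{\sqrt{\beta d}}\Big)\le\frac{\beta d}2\int_0^\infty|J_0(s)|^d\,s\,ds\le c\beta .
$$

The middle step uses that each $|\chi^\dagger r_a|^2$ is exponential with mean one. The last step uses $|J_0(s)|\le(1+c's^2)^{-1/4}$ for an absolute $c'>0$, together with $d\ge5$.

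Hence $\mathbb P(\zeta\le\beta)\le c\beta$. Since $C(t)/d\le\mathbf 1_{\zeta\le\beta}+\zeta C(t)/(\beta d)$, we obtain

$$
\mathbb E\,C_\infty/d\le c\beta+\mathbb E\bar C/(\beta d).
$$

Optimizing $\beta$ and using (15) proves the upper bound.

*Step 4: the lower bound.* We have $\sum_{j>n}\lambda_j\ge\operatorname{tr}[G(1+G)^{-1}]-n$. By (9) and convexity, $\mathbb E\bar C/d\ge\frac12(F-1/d)_+^2$. Also $\mathbb E\zeta^2\le2$, so Cauchy–Schwarz gives $(\mathbb E\bar C/d)^2\le2\,\mathbb EC_\infty/d$. Combining the two proves the lower bound. ∎

### D. TFD spread complexity in the asymmetric hopping chain

It remains to estimate $F$ for a many-body Hamiltonian whose eigenvectors are unknown. The next result needs only traces of functions of $B=(H-H^\dagger)/2i$ and $[H,H^\dagger]$.

**Theorem 4.** *Let $H$ have real simple spectrum. Suppose that for some $\beta>0$ and $0<\delta\le1$,*

$$
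\tau\big(\mathbf 1_{|B|<\beta}\big)+\beta^{-2}\,\tau\big(|[H,H^\dagger]|\big)\le\delta .
$$

*Then $\tau[G(1+G)^{-1}]\le\delta\log(e/\delta)$.*

*Proof.* The matrix $Y=RR^\dagger$ has the same eigenvalues $\lambda_i$ as $G$. Because the spectrum is real, $HY=\sum_aE_ar_ar_a^\dagger=YH^\dagger$. In an orthonormal eigenbasis of $Y$ this reads $H_{ij}\lambda_j=\lambda_i\overline{H_{ji}}$.

So $t_{ij}=|H_{ij}|^2/\lambda_i^2$ is symmetric, and

$$
|B_{ij}|^2=\tfrac14\,t_{ij}(\lambda_i-\lambda_j)^2,\qquad[H,H^\dagger]_{ii}=\sum_jt_{ij}(\lambda_i^2-\lambda_j^2).
$$

For $\nu>0$ put $Z=Y(Y+\nu)^{-1}$, with eigenvalues $z_i$. Symmetrizing in $i$ and $j$ gives

$$
\begin{aligned}
\operatorname{tr}Z[H,H^\dagger]&=\frac12\sum_{i,j}t_{ij}(\lambda_i^2-\lambda_j^2)(z_i-z_j)\\
&=2\sum_{i,j}|B_{ij}|^2\big[z_i(1-z_j)+z_j(1-z_i)\big].
\end{aligned}
$$

The bracket equals $z_i(1-z_i)+z_j(1-z_j)+(z_i-z_j)^2$. Since $0\le Z\le1$, it follows that

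$$
4\,\tau\big(B^2Z(1-Z)\big)\le\tau\big(|[H,H^\dagger]|\big).
$$

The operator inequality $1\le\mathbf 1_{|B|<\beta}+B^2/\beta^2$ now gives $\tau(Z(1-Z))\le\delta$ for every $\nu$.

Finally, $-\nu\,\partial_\nu\tau(Z)=\tau(Z(1-Z))$, and $\tau(Z)\le\tau(Y)/\nu=1/\nu$. Integrating from $\nu=1$ to $\nu=1/\delta$ proves the claim. ∎

**Corollary 5.** *Fix $J,g,U,h$. With either boundary condition, every realization of $H_1$ with real simple spectrum satisfies*

$$
\tau\big[G(1+G)^{-1}\big]\le c\,L^{-1/6}\log L,\tag{16}
$$

*where $c$ depends only on these parameters. With OBC this covers almost every realization, and*

$$
\frac{\mathbb E\,C_\infty}d\le c\,\big(A\,L^{-1/6}\log L\big)^{1/7},\tag{17}
$$

*where $A$ is the constant (13) of the Hermitian chain with $g=0$. The plateau is therefore $o(d)$ whenever $A=o(L^{1/6}/\log L)$.*

*Proof.* The anti-Hermitian part is

$$
B=-iJ\sinh g\sum_j\big(b_{j+1}^\dagger b_j-b_j^\dagger b_{j+1}\big).
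$$

Under the Jordan–Wigner transformation it is a free fermion operator with mode energies $2J\sinh g\cos\theta_k$. The $\theta_k$ are equally spaced in $(0,\pi)$ for OBC, and around the circle for periodic boundaries. For large $L$ we can therefore choose $\lfloor L/4\rfloor$ disjoint pairs of modes, each with an energy difference of at least $2|J\sinh g|$.

Under $\tau$, the occupied modes form a uniformly random subset of size $L/2$. Each pair is singly occupied with probability at least $1/2$, and different pairs have covariance $O(1/L)$. So the number $K$ of singly occupied pairs is at least $L/16$, except with probability $O(1/L)$.

Condition on which pairs are singly occupied and on all other occupations. Then $B$ is a constant plus $K$ terms with independent random signs, each of size at least $|J\sinh g|$. By the Littlewood–Offord inequality of Erdős [20], such a sum lies in a given open interval of length $2|J\sinh g|$ with probability at most $K^{-1/2}$. Thus

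$$
\tau(\mathbf 1_{|B|<\beta})\le c\,(1+\beta)L^{-1/2}.
$$

Next, write $H_1$ as a sum of bond terms. Then $[H_1,H_1^\dagger]=\sum_jM_j$, where each $M_j$ is a uniformly bounded commutator acting on at most four sites. In particular, $M_j$ is traceless on those sites.

The restriction of $\tau$ to at most eight sites is within $O(1/L)$ of the maximally mixed state. Hence $\tau(M_jM_k)=O(1/L)$ when the supports are disjoint. Summing gives $\tau([H_1,H_1^\dagger]^2)\le cL$, and so $\tau(|[H_1,H_1^\dagger]|)\le c\sqrt L$.

Taking $\beta=L^{1/3}$ in Theorem 4 gives $\delta=O(L^{-1/6})$ and proves (16). Theorem 3 then gives (17). ∎

For periodic boundaries, Theorem 3 applies in the same way to the ensemble conditioned on having a real spectrum.

**The order of limits matters.** Fix $L$, write $h_j=h\omega_j$ with generic $\omega$, and let $h\to\infty$ with OBC. The eigenvectors tend to occupation basis states, so $G\to1$. Equations (4) and (8) then give $C_\infty\to(d-1)/2$.

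This agrees with the approach to $1/2$ at strong disorder reported in Ref. [5]. With OBC the spectrum is real for every $h$, so the effect comes from the eigenvectors becoming orthogonal. By (16), they do not stay orthogonal when $L$ grows at fixed $h$.

**A local interacting model with no spectral hypothesis.** On $L$ spins, with $d=2^L$ and the same random fields, take

$$
H=e^{gX}\Big(\sum_jh_j\sigma_j^z+U\sum_j\sigma_j^z\sigma_{j+1}^z\Big)e^{-gX},\qquad X=\sum_j\sigma^x_j .
$$

The matrix $G$ is the $L$-fold tensor power of a $2\times2$ matrix with eigenvalues $1\pm\tanh2g$. Since $\lambda/(1+\lambda)\le\sqrt\lambda/2$,

$$
F\le\tfrac12\big(\cosh g/\sqrt{\cosh2g}\,\big)^L .
$$

Each difference of distinct levels contains a term $\pm2h_j$, so its probability density is at most $1/(4h)$. Also $\sigma^2\le L(h^2+U^2)$. Hence (13) holds with $A=O(\sqrt L)$. By Theorem 3, $\mathbb EC_\infty/d$ is exponentially small in $L$ for every $g\ne0$.

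### E. Complex spectra

Suppose that $E_1$ has strictly the largest imaginary part, and that $\psi_0=\sum_ac_ar_a$ with $c_1\ne0$. The normalized state then converges to $r_1$ up to a phase, so

$$
\lim_{t\to\infty}C(t)=\sum_{n=1}^{d-1}\|(1-P_n)r_1\|^2.\tag{18}
$$

For the TFD state, (7) gives $C_\infty\le\sum_n(1-\pi_n(1))$. This is the plateau of a normal matrix with the same spectrum, so non-orthogonality can again only lower it.

The next bound is the classical Arnoldi estimate [21] with a convenient polynomial; see also [22]. Let $\eta$ and $M$ be the smallest and largest values of $|E_b-E_1|$ over $b\neq1$. Put $\Gamma=\sum_a|c_a|/|c_1|$.

**Proposition 6.** *The limit (18) is at most $\lceil44M/\eta\rceil(\log_2\Gamma+3)$.*

*Proof.* Let $T=8/\eta$ and $f(z)=\int_0^1e^{-iTzs}ds$. The points $z=E_b-E_1$ with $b\neq1$ lie in the lower half-plane, so $|f(z)|\le2/(T|z|)\le1/4$ there.

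Let $p$ be the Taylor polynomial of $f$ of degree $m=\lceil44M/\eta\rceil\ge2eTM$. On $|z|\le M$ its error is at most $\sum_{j>m}(eTM/j)^j\le1/4$. Thus $p(0)=1$, and $|p(E_b-E_1)|\le1/2$ for $b\ne1$.

The vector $p(H-E_1)^k\psi_0/c_1$ lies in $\mathcal K_{km+1}$ and is within $2^{-k}\Gamma$ of $r_1$. So (18) is at most $m\sum_{k\ge0}\min(1,4^{-k}\Gamma^2)$, which gives the claim. ∎

For the TFD state of either chain, $M=O(L)$ and $\Gamma=d$, so $C_\infty=O(L^2/\eta)$. This is $o(d)$ as soon as $\eta\gg L^2/d$. A single conjugate pair with imaginary parts much larger than $L^2/d$ is enough, even if every other eigenvalue is real. The collapse therefore does not require a finite fraction of complex eigenvalues.

### F. CDW spread complexity

Consider $H_2$ with OBC, started in an occupation basis state $\alpha_0$. Let $\operatorname{dist}(\alpha)$ be the least number of hops from $\alpha_0$ to $\alpha$. Let $d_m$ count the configurations with $\operatorname{dist}\le m$, with $d_{-1}=0$. Let $\alpha_*$ be the configuration that fills the gain sites, and put $m_*=\operatorname{dist}(\alpha_*)$.

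**Proposition 7.** *Fix $L$ and put $h_j=h\omega_j$. For almost every $\omega$, the plateau (18) satisfies*

$$
d_{m_*-1}\le\liminf_{h\to\infty}C_\infty\le\limsup_{h\to\infty}C_\infty\le d_{m_*}-1 .
$$

*Proof.* Put $\epsilon=1/h$, $V=\sum_j\omega_jn_j$ and $Q=\operatorname{diag}(\epsilon^{\operatorname{dist}(\alpha)})$. For almost every $\omega$ the diagonal entries $V_\alpha$ are distinct. We have

$$
Q^{-1}(\epsilon H_2)Q=V+H_++O(\epsilon),
$$

where $H_+$ is the part of the hopping that increases the distance.

Restrict the triangular matrix $V+H_+$ to the ball $\operatorname{dist}\le m$. Its left eigenvector with eigenvalue $V_\alpha$, normalized to $1$ at $\alpha$, has $\alpha_0$ component

$$
\sum_{\text{shortest paths }\alpha_0\to\alpha}\ \ \prod_{\alpha'\text{ on the path},\ \alpha'\ne\alpha}\frac{-J}{V_\alpha-V_{\alpha'}} .
$$

On an open chain, all shortest paths cross a given bond in the same direction. We can thus choose $\omega$ so that every hop on these paths raises $V$, and then all terms have the same sign. This rational function of $\omega$ is therefore not identically zero, and it is nonzero almost everywhere.

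It follows that $\alpha_0$ is cyclic for the restricted matrix. Since $H_+$ never maps back into the ball, the first $d_m$ Krylov vectors of $V+H_+$ form an invertible matrix when restricted to the ball. This persists for small $\epsilon$.

Multiplying by $Q$ shows that $\mathcal K_{d_m}$ is the graph, over the ball, of a linear map of norm $O(\epsilon)$. So $P_{d_m}$ converges to the projector onto the ball. Taking the largest $m$ also shows that $\alpha_0$ is cyclic for $H_2$, so $c_1\neq0$.

As $h\to\infty$, the eigenvectors tend to basis states, and the imaginary parts of the eigenvalues tend to the net gains of those states. Hence $r_1\to\alpha_*$. The terms of (18) therefore tend to $1$ for $n\le d_{m_*-1}$ and to $0$ for $n\ge d_{m_*}$. ∎

If the CDW occupies the gain sites, its plateau tends to zero. If it occupies the loss sites, then $m_*=L/2$. Each particle can make or omit its single hop towards $\alpha_*$, so $d_{m_*-1}\ge2^{L/2}-1$.

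This gives a mechanism for the high plateau at strong disorder in Ref. [5]. The Krylov basis exhausts each shell of hopping distance before it enters the next, while the gain drives the state to a distant shell. Ref. [5] does not specify the origin of the site index, and its observation matches the second case.

## V. Discussion and Conclusion

For a real spectrum, the TFD plateau measures how much of Hilbert space the right eigenvectors effectively span. Equation (11) makes this exact in a random matrix ensemble, and Theorem 3 gives the general criterion. In the asymmetric hopping chain the effective dimension is $o(d)$ whenever the spectrum is real, at any fixed disorder strength. Subject to the hypotheses below, $C_\infty/d$ tends to zero for both real and complex spectra. The contrast between them observed in Ref. [5] is then a finite-size effect.

Two hypotheses remain unproved for the chains (1) and (2). For real spectra we need $A=o(L^{1/6}/\log L)$ in (13). For complex spectra we need a unique dominant eigenvalue that is isolated on a scale larger than $L^2/d$. We have not tried to optimize the exponents in (14) and (17), and those two bounds say nothing useful at sizes reached by exact diagonalization. Our TFD results use the Arnoldi basis and random eigenvector phases, and they do not concern the bi-Lanczos or singular value complexities.

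The exponent $\log C_\infty/\log d$ may still separate the phases in the thermodynamic limit. Determining it for the interacting chains is left open.
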